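\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\eps}{\varepsilon}
\newcommand{\COST}{\operatorname{COST}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\idle}{\operatorname{idle}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}

\title{Polynomial-Time Approximation Scheme for Economic~Lot~Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The economic lot scheduling problem asks for an infinite production schedule for $n$ products on one machine. Each product is consumed at a constant rate, is made at a finite rate, and needs a setup for every run. The aim is to minimize the long-run cost of setups and inventory without ever running out of stock.

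The problem has been a standard model of production planning since the 1950s. Read backwards in time, it describes a server that polls several queues and loses time at every switch. Data broadcast on one channel is the limit in which production is instantaneous.

We give a deterministic polynomial-time approximation scheme for every fixed bound below $1$ on the utilization of the machine. The number of products, the setup times and all costs are arbitrary, and the guarantee holds against all schedules. We know of no earlier polynomial-time algorithm with a bounded performance ratio for this problem, even at fixed utilization.
\end{abstract}

\section{Background and Result}

The input consists of $n$ products. Product $i$ is described by rational numbers $\rho_i,w_i>0$ and $s_i,c_i\ge0$. We measure a quantity of a product by the time that demand takes to consume it. A \emph{run} of product $i$ with \emph{lot} $x$ costs $c_i$ and has \emph{length} $s_i+\rho_ix$. It consists of a setup of duration $s_i$, followed by the production of $x$ units at constant rate. The stock $y_i(t)$ is consumed at rate $1$, must never be negative, and costs $w_iy_i(t)$ per unit time.

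A \emph{schedule} $S$ consists of initial stocks and non-overlapping runs, finitely many in any bounded interval. Its cost $\COST(S)$ is the $\limsup$ of the average cost per unit time, and $\OPT$ is the infimum over all schedules. We assume that the \emph{utilization} $\sum_i\rho_i$ is less than $1$ and that some $s_i$ or $c_i$ is positive.

If time is reversed, stock becomes \emph{backlog}: demand arrives at rate $1$ and waits until production serves it. Now let $\rho_i\to0$, and read $w_i$ as a request probability and $s_i$ as a message length. The result is the single-channel data broadcast problem \cite{AW85}, also studied as maintenance scheduling \cite{AGH98,BBNS02}. Kenyon, Schabanel and Young \cite{KSY00} gave an approximation scheme for messages of unit length and bounded cost, on a constant number of channels. Kenyon and Schabanel \cite{KS03} gave a $3$-approximation for arbitrary lengths on one channel. Approximation schemes for other recurrent problems with unit-length tasks appear in \cite{KI18,KM26}.

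Lot scheduling itself goes back to Rogers \cite{R58}, Maxwell \cite{M64} and Bomberger \cite{B66}; see the survey \cite{E78}. Several of its standard versions are strongly NP-hard \cite{GS97}. Dobson \cite{D87} and Zipkin \cite{Z91} showed how to time a \emph{given} sequence of runs. The worst-case guarantees that we know of concern relaxations in which runs may overlap \cite{R89}, or depend on how much the products differ \cite{JI89}. Lower bounds and heuristics for the polling form appear in \cite{PK89,LO06}.

We prove that for fixed $\eps,\eta>0$, a schedule of cost at most $(1+\eps)\OPT$ can be found in polynomial time whenever $\sum_i\rho_i\le1-\eta$ (Theorem~\ref{thm:main}). The comparison is with all schedules, which need not be periodic, use equal lots, or wait for the stock to reach zero. The degree of the polynomial is a very large function of $\eps$ and $\eta$. We leave open whether the dependence on $\eta$ can be removed. Corollary~\ref{cor:speed} removes it if production may be slightly faster and no single product nearly fills the machine.

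\section{Summary of Approach}

From now on time is reversed: $y_i$ is a backlog, and a setup \emph{follows} its production.

The new difficulty, compared with data broadcast, is that work is conserved. A message that is broadcast late takes no longer to send. A product that is made late takes longer, and this delays the other products in turn. Slowing a schedule down frees no production time.

\medskip\noindent{\bf Three classes.}
Like \cite{KSY00}, we use a three-way partition, stretching, and a short period assembled from random pieces of a near-optimal schedule. Our partition is by average backlog in that schedule:
\begin{itemize}
\item[$A$] --- \emph{Fast} products, with bounded average backlog. They carry almost all of the weight $\sum_iw_i$.
\item[$B$] --- \emph{Slow} products, with very large average backlog. They may account for most of the cost and machine time, but they tolerate large delays.
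\item[$C$] --- The products in between, which are \emph{negligible} by the pigeonhole principle.
\end{itemize}
We schedule $A$ in a repeating \emph{round} of constant length. The round reserves \emph{lanes} of slots for the runs of $B$ and $C$.

\medskip\noindent{\bf Long runs.}
Some runs do not fit in a round. As in \cite{KS03}, their cost to the other products is quadratic in their length. Here this cost includes the recovery from the accumulated backlog. We show that a long run of length $R$ has the asymptotically exact price $\kappa R^2$, where $\kappa$ is given by an explicit formula.

\medskip\noindent{\bf The algorithm.}
Once the lanes are fixed, each product chooses from a polynomial list of priced options, subject to a constant number of knapsack constraints. Section~\ref{sec:round} turns any valid choice into a schedule that costs about its price. Sections~\ref{sec:AB} and~\ref{sec:C} show that some choice has price about $\OPT$. Section~\ref{sec:ptas} finds such a choice by dynamic programming. General lemmas are collected in Section~\ref{sec:tech}.

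\medskip\noindent{\bf Conventions.}
We have $\sum_i\rho_i\le1-\eta$ with $\eta$ rational, and we choose units so that $\sum_iw_i=1$. Constants in $O(\cdot)$ depend only on $\eta$, and $1/\eps$ is an integer that is large in terms of $\eta$. Put
\[
\gamma=\eps^3,\qquad J=1/\gamma,\qquad \tau=\gamma\eps,\qquad \theta=\eps\eta,\qquad \zeta=\gamma^{10}.
\]
An integer \emph{threshold} $T\ge\gamma^{-14}$ determines $G=\lceil4T/(\eps\eta^2)\rceil$, an integer $L\ge(G/\gamma^9)^2$ fixed in Lemma~\ref{lem:period}, and
\[
M=\gamma^2\sqrt L,\qquad \delta=\gamma\tau/(2L^2),\qquad T'=\lceil1/(\eps\delta^3)\rceil .
\]

A \emph{slot} is a reserved interval. A \emph{carrier} for a set $F$ of products is a schedule of $F$ together with slots that overlap neither its runs nor each other. For a carrier, let $Z(t)=\sum_{i\in F}\rho_iy_i(t)$ be the waiting work. We write $\COST(S,F)$ for the cost due to $F$ in $S$.

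In a periodic schedule, $\av\psi_i$ is the sum of $\psi$ over the runs of $i$ in one period, divided by the period. Here $R$ and $x$ denote the length and the lot of a run, so $\av x_i=1$. Let $f_i=\av1_i$, and let $a_i$ be the average of $y_i$.

If demand is served in order of arrival, $a_i$ is also its mean waiting time. Hence delaying runs by $D$ on average, weighted by lots, keeps the backlog nonnegative and adds $D$ to $a_i$. A unit of demand that is followed by $x'$ more in its lot has waited at least $(1-\rho_i)x'$. Therefore
\begin{equation}\label{eq:eoq}
a_i\ge(1-\rho_i)\av{x^2}_i/2\ge\eta/(2f_i).
\end{equation}

For a set $F$ and $h\ge0$, let $F_h=\{i\in F:w_i/\rho_i>h\}$ and $\sigma_h=\sum_{i\in F_h}\rho_i$. Define
\[
\kappa(F)=\frac12\int_0^\infty\frac{\sigma_h}{1-\sigma_h}\,dh ,
\]
and let $\kappa$ be its value for the set of all products. Since $\int\sigma_h\,dh=\sum_{i\in F}w_i$,
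\begin{equation}\label{eq:kappa}
\frac12\le\kappa\le\frac1{2\eta},\qquad 0\le\kappa-\kappa(F)\le\frac1{2\eta^2}\sum_{i\notin F}w_i .
\end{equation}

\section{Rounds, lanes and long runs}\label{sec:round}

A \emph{round} is an interval of length $L$, cut into \emph{cells} of length $\tau$.

\begin{definition}[Template]
A template consists of a multiple $y_0$ of $\tau$ in $[G,2G]$ and a list of \emph{lanes}. A lane has a \emph{spacing} $g=L/2^e$ for an integer $e\ge0$, a \emph{gauge} $u$, and a sequence of \emph{services} indexed by $j\in\mathbb Z$. The services are in time order and repeat with period $L$. Service $j$ consists of $m$ slots of length $\lambda$, each attached to a cell that starts in $[jg,jg+10L]$.

A lane accepts runs of length $R\le u$, and is of one of two kinds.
\begin{itemize}
\item In a \emph{single} lane, $\lambda=u$, a run has \emph{load} $1$, and the \emph{capacity} is $m$.
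\item In a \emph{shared} lane, a run has load $R/u$, and the capacity is $m(\lambda/u-1)$.
\end{itemize}
Let $e_j$ be $\lambda+1$ plus the start of the last cell of service $j$. The \emph{lag} $\Lambda$ of the lane is $g$ plus the average of $e_j-jg$.
\end{definition}

In either kind of lane, runs whose total load is at most the capacity fit greedily into one service.

\begin{definition}[Options]
Let $\X=\{(1+\gamma)L\,b\,2^e:\ b,e\in\mathbb Z,\ J\le b<2J\}$. Given a template, product $i$ has the following options.
\begin{itemize}
\item A \emph{pattern} attaches at most one run to each cell of the round and marks it as \emph{leader} or \emph{follower}. The lots are positive multiples of $\tau$ with sum $L$. We require that no demand is served before it arrives, when the initial backlog is $y_0$ and each run starts with its cell. The price is $w_i$ times the resulting mean waiting time, plus $c_i/L$ per run.
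\item A \emph{lane option} is a lane and a lot $x\in\X$ with $x\ge(1+\gamma)Jg$ and $R=s_i+\rho_ix\le u$. Its \emph{usage} is its load times $(1+\gamma)g/x$. Its price is
\[w_i\bigl(x/2+(\Lambda+T)/\eps^2\bigr)+c_i/x .\]
\item A \emph{long option} is a lot $x\in\X$ with $x\ge(1+\gamma)JL$ and $R=s_i+\rho_ix>M$. Its price is
\[w_i\bigl(x/2+T/\eps^2\bigr)+c_i/x+\kappa R^2/x .\]
\item The product may be \emph{split} into $q=\lceil\rho_i/\delta\rceil$ parts with data $(\rho_i/q,w_i/q,s_i,c_i)$. Each part then takes a lane option or a long option.
\end{itemize}
\end{definition}

A schedule for the parts is a schedule for the product with the same cost: a run of a part with lot $x$ is a run of the product with lot $x/q$.

A choice of options for all products is \emph{valid} if the following hold.
\begin{itemize}
\item[(V1)] Each cell has at most one leader, where slots count as leaders. Execute the runs and slots of a round cell by cell, followers first, each as early as possible but not before its cell starts. Then each of them starts within $8\tau$ of the start of its cell, and the last one ends by $L$.
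\item[(V2)] The products that take patterns satisfy $\sum s_i\le\theta G$ and $\sum c_i\le G$.
\item[(V3)] The total usage of each lane is at most its capacity minus $J$.
\end{itemize}

\begin{proposition}\label{pro:build}
A valid choice of total price $\Pi\le2$ yields, in polynomial time, a description of a periodic schedule of cost at most $\Pi+O(\eps)$. Its runs can be listed in either direction of time, with polynomial delay.
\end{proposition}

\begin{proof}
\emph{Making room for long runs.}
Put a long option in class $k$ if $2^{k-1}<R\le2^k$, and let $\nu_k$ be the sum of $1/x$ over the class. As $\kappa\ge1/2$, we have $\sum_k\nu_k4^k\le16$. For a nonempty class, let $g_k$ be the largest number $L2^e$, $e\ge0$, that is at most $1/(4J\nu_k)$, or $L$ if there is none. Then $1/g_k\le8J\nu_k$, every lot of the class is at least $(1+\gamma)Jg_k$, and $(1+\gamma)g_k\nu_k\le32\gamma^{-4}$.

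An \emph{episode} of class $k$ is the schedule of Lemma~\ref{lem:block}(a) for the pattern products. Its duration is the least multiple of $G$ that is at least $4\cdot2^k/\eta$. It can host any one run of the class, or none. A \emph{block} of class $k$ consists of $33\gamma^{-4}$ consecutive episodes and has length $E_k=\Theta(\gamma^{-4}2^k)$.

Lay rounds end to end, and call position $z$ in this sequence \emph{round time}. Insert a block of class $k$ at every multiple of $g_k$. We regard class $k$ as a single lane of spacing $g_k$ whose services are its blocks. This lane satisfies (V3). Moreover
\begin{equation}\label{eq:beta}
\beta:=\sum_kE_k/g_k=O(\gamma^{-5}/M)=O(\gamma^{-7}/\sqrt L),\qquad \sum_kE_k^2/g_k=O(\gamma^{-9}).
\end{equation}
In particular $\beta\le\gamma/2$ and $\beta G=O(\eps)$.

Every round and every episode starts and ends with backlog $y_0$ for each pattern product; an episode carries the excess $y_0-G$ along unchanged. By (V1), these products cost at most their prices plus $8\tau$ per unit time during rounds. By Lemma~\ref{lem:block}(a) and $M\ge G/\eps$, the episodes add $O(\beta G)$ per unit time, and $(1+O(\eps))\kappa R^2$ for each hosted run.

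\emph{Catching up.}
Let $E(I)$ be the total length of the blocks at round times in $I$. Let $t(z)$ be the real time at round time $z$, after any blocks there. Define
\[
\ell(z)=\max_{z'\le z}\bigl(E([z',z])-\gamma(z-z')\bigr),\qquad V(z)=t(z)-\ell(z).
\]
The clock $V$ is continuous and has slope $1$ or $1+\gamma$. Also $V(z)$ is at most the real time just before the blocks at $z$.

Consider a maximal interval on which $\ell>0$. Let $P$ be its length and $k$ the largest class of a block in it. Its blocks have total length $\gamma P\le\beta P+O(E_k)$. So $P=O(E_k/\gamma)$, and $\ell=O(E_k)$ on the interval. By \eqref{eq:beta}, the average of $\ell$ is $O(\gamma^{-10})$.

\emph{Filling the lanes.}
For a lane of spacing $g$, release a \emph{batch} at every real time that is a multiple of $(1+\gamma)g$. Each lot in the lane has the form $x=(1+\gamma)g\,b2^e$ with $J\le b<2J$ and $e\ge0$. Its product or part puts one run into every $b2^e$-th batch. That run serves the demand of the $x$ time units before the release. By (V3) and Lemma~\ref{lem:pack}, the residues can be chosen so that no batch exceeds the capacity.

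Execute a batch released at time $v$ in the first service $j$ with $V(jg)\ge v$. This service starts no earlier than $v$. Since $V$ has slope at most $1+\gamma$, no service receives two batches. Hence the schedule is feasible. It is periodic because all the periods involved are rational.

\emph{Delays.}
Fix a lane, and write $v=V(z)$. Service $j=\lceil z/g\rceil$ is over by round time $z+d(z):=e_j$. For a long class we take $e_j=jg$ and $\Lambda=g$. The average of $d$ is at most $\Lambda$. A batch released at $v$ is finished within time
\[
\Delta(v):=t(z+d(z))-v=\ell(z)+d(z)+E\bigl((z,z+d(z)]\bigr).
\]

The points $z$ for which a given block lies in $(z,z+d(z)]$ form an interval, say of length $p$. For a long class, $p\le g$. For a lane of the template, $d$ has period $L$, so $p^2/2\le\Lambda(p+L)$. In both cases $p\le2\Lambda+\sqrt{2\Lambda L}$. By \eqref{eq:beta}, the last term of $\Delta$ has average $O(\Lambda+\gamma^{-7}\sqrt\Lambda)$. As $T\ge\gamma^{-14}$, the average of $\Delta$ is $O(\Lambda+T)$.

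The function $v+\Delta(v)$ is nondecreasing. So $\Delta(v)$ is at most $\eps x$ plus the average of $\Delta$ on $[v,v+\eps x]$. Along releases that are $x$ apart, the mean of $\Delta$ is therefore at most $\eps x+O(\Lambda+T)/\eps$. The average backlog exceeds $x/2$ by at most this amount. For a long class, $\Lambda\le\gamma x$. Thus every lane option and every long option costs at most $1+O(\eps)$ times its price, including the cost of hosting.

\emph{Listing the runs.}
Given a multiple $z'\le z$ of $L$, take the largest $g_k$ that has a multiple in $[z',z]$, if there is one, and let $z''=g_k\lfloor z/g_k\rfloor$. Then $E([z',z''))\le\beta(z''-z')$. So the maximum that defines $\ell(z)$ is attained at $z$ or at one of the points $g_k\lfloor z/g_k\rfloor$. Hence $V$ can be evaluated in polynomial time. From $V$ we obtain the contents and initial backlogs of any round or episode.
\end{proof}

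\section{Scheduling $A$ and $B$}\label{sec:AB}

In this section and the next, $S$ is a periodic schedule of cost at most $1$ that is idle for at least a fraction $\theta/2$ of the time. Put
\[
A=\{i:a_i\le T\},\qquad B=\{i:a_i>T'\},\qquad C=\{i:T<a_i\le T'\}.
\]
The products with $a_i\le2$ have total weight at least $1/2$. They incur a cost of at least $R^2/4$ during any run of another product. Hence
\begin{equation}\label{eq:R2}
\textstyle\sum_{i:\,a_i>2}\av{R^2}_i\le4 .
\end{equation}
The weight of $B\cup C$ is at most $1/T$, and that of $B$ is at most $1/T'$. By \eqref{eq:eoq}, $\sum_As_i$ and $\sum_Ac_i$ are at most $2T/\eta$. So $A$ satisfies (V2) with a factor $2$ to spare.

We assume that the threshold is \emph{good}, meaning that
\begin{equation}\label{eq:good}
\sum_{i\in C}\bigl(w_ia_i+c_if_i+\av{R+R^2}_i\bigr)+\sum_{i\in B}\av{R^2\,\mathbf 1_{T<R\le T'}}_i\le\zeta .
\end{equation}

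We classify the runs of $B$ by length.
\begin{itemize}
\item A run is \emph{sand} if $R\le\tau$. Let $\lambda_0=\eps$, and let $r_0\lambda_0$ be the fraction of time taken by sand.
\item A run with $R\le T$ has \emph{type} $k\in\{1,\dots,d\}$ if $\tau(1+\gamma)^{k-1}<R\le\tau(1+\gamma)^k$. Let $r_k$ be the rate of these runs, and let $\lambda_k=\tau(1+\gamma)^{k+2}\le2T$.
\item A run is \emph{huge} if $R>T'$. Let $Q=\sum_{i\in B}\av{R^2\,\mathbf 1_{R>T'}}_i$.
\end{itemize}

The main lemma shortens the period and keeps enough slots of every type. It also saves the amount $\kappa Q$, which will pay for the huge runs.

\begin{lemma}[Short period]\label{lem:period}
There is an $L$, computable from $\eps,\eta,T$, for which $A$ has a carrier of period $L$ with these properties.
\begin{enumerate}
\item Its cost is at most $\COST(S,A)-\kappa Q+O(\eps)$, and the average of $Z$ is $O(T/\eps)$.
\item For $0\le k\le d$, each period has at least $(1+4\gamma)Lr_k+J+2$ slots of length $\lambda_k$.
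\item The period ends with a dummy slot of length $1$. At its end, all backlogs equal a common value in $[G,3G/2]$.
\item The carrier is $\gamma$-stretched, in the sense of Lemma~\ref{lem:stretch}.
\end{enumerate}
\end{lemma}

\begin{proof}
For this proof, raise $w_i$ by $\eps\rho_i/T$ for each $i\in A$. This adds at most $\eps$ to the cost. The bound on $Z$ then follows from the bound on the cost.

\emph{Step 1: standard slots.}
Keep the runs of $A$. Turn the sand, the typed runs and the huge runs into slots, and delete all other runs. Multiply all times, lots and slot lengths by $(1+\gamma)^3$. Then shorten each slot of type $k\ge1$ to $\lambda_k$.

Replace the sand by slots of length $\eps$, placing one wherever the running total of sand passes a multiple of $\eps$. This delays the other runs by at most $2\eps$. We treat a large multiple of the period as the period, so that rounding to whole numbers of slots changes rates by as little as we like.

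\emph{Step 2: surplus.}
Let $\mu=\gamma/((d+1)T^2)$. For each $k\ge0$, insert further slots of length $\lambda_k$ at rate $\nu_k=20\gamma r_k+\mu$. We use Lemma~\ref{lem:insert}, with a clock proportional to the cumulative idle time, so $K=O(1/\eps)$. We have $\sum\nu_k\lambda_k=O(\gamma)$, and $\sum\nu_k\lambda_k^2=O(\gamma)$ by \eqref{eq:R2}. So for some phases the cost grows by $O(\gamma/\eps)$.

Now $\gamma$-stretch the carrier, and call the result $S_1$. Its cost is at most $\COST(S,A)+O(\eps)$. Its slots of length $\lambda_k$ have rate at least $(1+14\gamma)r_k+\mu/2$. The squared lengths of its huge slots add up to at least $Q$ per unit time.

\emph{Step 3: frames.}
Apply Lemma~\ref{lem:block}(b) to the huge slots of $S_1$, obtaining a set $\D$. By \eqref{eq:R2}, $\D$ has density $O(1/T')$, and its components are longer than $T'$. By \eqref{eq:kappa}, the cost incurred outside $\D$, per unit of total time, is at most
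\[
c^*:=\COST(S,A)-\kappa Q+O(\eps).
\]

Choose a \emph{frame} $[t_0,t_0+L_0]$ of $S_1$, with $t_0$ uniform. Call it \emph{bad} if it meets $\D$, or if $\sum_Aw_iy_i>\eps H/T$ at one of its ends. We fix $H\ge G$ first and $L_0$ afterwards; both will be less than $L<T'$. A frame is bad with probability $O(T/(\eps H)+1/T')$. For large $H$ this is at most $\tau\mu/8$.

A frame that is not bad has $Z\le H$ at both ends and meets no huge slot. Lemma~\ref{lem:cut} turns it into a segment of duration $L_1=L_0+H_1$. Condition on the frame not being bad. The expected cost of the segment is at most $L_0c^*/(1-\eps)+H_2$. A frame contains at most $L_0/\tau$ slots. So the expected number of slots of length $\lambda_k$ in the segment is at least
\[
\bigl((1+14\gamma)r_k+\mu/2\bigr)(L_0-2T)-\mu L_0/8 .
\]
For large $L_0$, the expected cost is at most $L_1(c^*+O(\eps))$, and the expected number is at least $L_1((1+12\gamma)r_k+\mu/4)$.

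\emph{Step 4: mixing.}
By Carath\'eodory's theorem, these $d+2$ expectations are attained by a convex combination of $d+3$ segments. Multiply its coefficients by $N$ and round them down. Take that many copies of each segment, add copies of the cheapest until there are $N$, and concatenate. The rounding does not raise the cost, and it loses at most $(d+3)L_1/\tau$ slots of each length.

Finally $\gamma$-stretch once more, and put the origin at the end of a dummy slot. The period is $L=(1+\gamma)NL_1$. All four properties hold if $N$ is a large enough multiple of $J$.
\end{proof}

Next we move the lots of $B$ onto the grid $\X$. Split each $i\in B$ into its $q$ parts. Each part draws a run of $i$ from one period of $S$, with probability proportional to its lot $x$. The part takes as its lot the least $x'\in\X$ with $x'\ge\max(qx,L^2)$. Let $R'$ be the length of its new run.

\begin{lemma}[Rounding]\label{lem:round}
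Sand gives $R'\le2\tau$, and type $k$ gives $R'\le\lambda_k$. The following bounds hold in expectation, with sums over all parts.
\begin{enumerate}
\item Over sand, $\sum R'/x'\le r_0\lambda_0$. Over type $k$, $\sum1/x'\le r_k$.
\item Over runs with $T<R\le T'$, $\sum R'^2/x'=O(\zeta)$. Over huge runs, $\sum R'^2/x'\le Q+O(\eps)$.
\item $\sum\bigl((w_i/q)x'/2+c_i/x'\bigr)\le\COST(S,B)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $qx\le x'\le(1+\gamma)qx+2L^2$, so $R\le R'\le(1+\gamma)R+\gamma\tau$. In expectation, the rate of each run of $S$ is multiplied by $qx/x'\le1$, and its share of production time is unchanged. With \eqref{eq:R2} and \eqref{eq:good}, this proves everything but the bound on the holding terms.

For product $i$, those terms sum to at most $(1+\gamma)qw_i\av{x^2}_i/2+w_iL^2$. If $q=1$, then $\rho_i\le\delta$, and the first summand is at most $(1+\eps)w_ia_i$ by \eqref{eq:eoq}. If $q>1$, then $x\le R/\delta$, and the first summand is $O(w_i/\delta^3)$ by \eqref{eq:R2}. The weight of $B$ is at most $1/T'\le\eps\delta^3$, which gives the claim.
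\end{proof}

\section{$C$ --- The negligible products}\label{sec:C}

A product of $C$ may be unable to wait for a whole round. We give such products \emph{express} lanes, whose slots are spread evenly through the round.

\begin{lemma}[Express lanes]\label{lem:express}
There is a carrier for $A$ of period $L$ that ends with a dummy slot of length $1$, where all backlogs equal a common value in $[G,3G/2+1]$. Its slots, attached to the cells in which they start, form lanes in which $B\cup C$ has a choice of lane and long options such that:
\begin{enumerate}
\item the usage of each lane is at most its capacity minus $J+1$;
\item the cost of the carrier plus the prices of these options is at most $\COST(S)+O(\eps)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from the carrier of Lemma~\ref{lem:period}. For each $k$, its slots of length $\lambda_k$ form a \emph{bulk} lane of spacing $L$, with one service per round. For $k\ge1$ this lane is single. For $k=0$ it is shared, with gauge $2\tau$. Send the parts that drew sand or a typed run to these lanes. By Lemmas~\ref{lem:period} and~\ref{lem:round}, the expected usage of each is at most its capacity minus $J+2$.

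\emph{Lots for $C$.}
Give $i\in C$ the least lot $x_i\in\X$ with $x_i\ge\max(1/f_i,\zeta^{-1/2})$, and put $R_i=s_i+\rho_ix_i$. By \eqref{eq:eoq}, $x_i=O(a_i)$. We have $\sum_C\rho_i\le\zeta$, and both $s_i^2f_i$ and $\rho_i^2/f_i$ are at most $\av{R^2}_i$. So \eqref{eq:good} gives
\[
\textstyle\sum_CR_i/x_i\le\zeta,\qquad\sum_CR_i^2/x_i=O(\zeta).
\]

Consider the products of $C$ together with the parts that drew a run longer than $T$. Those whose new run is longer than $M$ take the long option. For $i\in C$ this is allowed, since $x_i\ge M^2/O(\zeta)\ge2JL$. The terms $\kappa R^2/x$ in their prices have expected sum at most $\kappa Q+O(\eps)$.

\emph{The lanes.}
Each of the others goes to express lane $k$, for the least $k\ge0$ such that its run has length at most $2^k$. This lane is shared. It has gauge $2^k$ and one slot of length $\lambda'_k=2J2^k$ per service, so its capacity is $2J-1$.

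Let $U_k$ be the expected sum of $R/(2^kx)$ over the users of lane $k$. No huge run leads to an express lane, so $\sum_kU_k4^k=O(\zeta)$. Let the spacing $g_k$ be the largest $L/2^e$, $e\ge0$, that is at most $1/(4JU_k)$ and, if $k=0$, at most $\zeta^{-1/2}/(2J)$. Then the expected usage is at most $1$.

Every user has $x\ge2Jg_k$, so the option is allowed. Indeed, parts have $x\ge L^2$, and a product of $C$ in a lane $k\ge1$ has $1/x_i\le2U_k$. Finally,
\begin{equation}\label{eq:express}
\sum_k\lambda'_k/g_k\le\sum_k\lambda_k'^2/g_k=O\bigl(J^2M^2/L+J^3\sqrt\zeta\bigr)=O(\gamma^2).
\end{equation}

\emph{A clock for the idle time.}
Let $\idle(s,t)$ be the idle time of the carrier in $[s,t]$. Put $K=2(1+\gamma)/(\gamma\eta)$ and
\[
\Phi(t)=\min_{s\le t}\bigl(s+K\idle(s,t)\bigr).
\]
A period contains at least $2L/K$ idle time. Hence $\Phi$ is a clock in the sense of Lemma~\ref{lem:insert}, and $0\le t-\Phi(t)\le L$. With $\psi=2Z/\eta$, Lemma~\ref{lem:stretch} gives
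\[
t-\Phi(t)\le\tfrac2\eta\min_{i\in A}y_i(t)+\psi^*(t),\qquad\text{where }\psi^*(t)=\max_{s\le t}\bigl(\psi(s)-(t-s)\bigr).
\]
The first term has average $O(1)$. The function $\psi$ rises with slope at most $2/\eta$. So on a component of $\{\psi>h\}$ of length $p$, it stays below $h+2p/\eta$. It follows that the density of $\{\psi^*>h\}$ is at most $1+2/\eta$ times that of $\{\psi>h\}$. Integrating over $h$ shows that $t-\Phi(t)$ has average $O(T/\eps)$.

\emph{Inserting the lanes.}
Insert the $j$-th slot of lane $k$ where $\Phi$ passes $jg_k+2+\phi_k$. The phases $\phi_k$ are independent and uniform in $[0,g_k)$. By Lemma~\ref{lem:insert} and \eqref{eq:express}, every expected delay is $O(\gamma)$. The mean horizontal distance between the graph of $\Phi$ and the diagonal equals the mean vertical distance. So the expected lag of lane $k$ is at most $2g_k+\lambda'_k+O(T/\eps)$.

A product $i\in C$ in lane $k$ has $g_k\le x_i$ and $\lambda'_k\le4Jx_i$. Since also $T<a_i$, its expected price is $O(w_ia_i/\gamma^2)+c_if_i$. The same bound holds for a long option of $C$, apart from the term $\kappa R^2/x$. By \eqref{eq:good} these bounds sum to $O(\eps)$.

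Fix phases for which these prices, the added cost of the carrier, and the delay of the dummy slot have sum $O(\eps)$. Move the origin to the end of the delayed dummy slot. It moves by less than $1$, so the $j$-th express slot lies in a cell that starts in $[jg_k,jg_k+10L]$.

All lags are $O(L)$, and $B$ has weight at most $1/T'$. So the terms with $\Lambda$ and $T$ contribute $O(\eps)$ to the prices for $B$. By Lemmas~\ref{lem:period} and~\ref{lem:round}, the terms $-\kappa Q$ and $+\kappa Q$ cancel, and the second claim holds in expectation over the draws.

\emph{One option per part.}
Minimize the expected price over all distributions on the options that the parts can draw, subject to not raising the expected usage of any lane. This linear program has one equation per part and one inequality per lane. At an optimal vertex, the number of parts with a fractional choice is at most the number of lanes, which is less than $L/2$. Give each of them the cheapest option in its support. The price does not rise. An option of a part has usage at most $2/L$, so the usage of each lane rises by at most $1$.
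\end{proof}

\section{PTAS for Economic Lot Scheduling}\label{sec:ptas}

\begin{theorem}[PTAS]\label{thm:main}
Fix $\eps,\eta>0$. For every instance with $\sum_i\rho_i\le1-\eta$, a periodic schedule of cost at most $(1+\eps)\OPT$ can be computed in deterministic polynomial time. It is given by a description of polynomial size, from which its runs can be listed in order with polynomial delay.
\end{theorem}

It suffices to obtain the ratio $1+O(\eps)$. Let $T_0=\gamma^{-14}$, and let $T_{j+1}$ be the value of $T'$ for $T=T_j$.

\begin{lemma}[Partition]\label{lem:part}
Suppose that $\OPT\le1/2$. There is a periodic schedule $S$ of cost at most $\OPT+O(\eps)\le1$, idle for at least a fraction $\theta/2$ of the time, for which some $T_j$ with $j<10/\zeta$ is good.
\end{lemma}

\begin{proof}
Take a schedule of cost less than $\OPT+\eps$ in the original direction of time, and reverse a long prefix of it. The final backlog is the initial stock, which does not depend on the prefix. Make the initial backlog zero, by omitting the production that serves it. Now $\eps$-stretch, and apply Lemma~\ref{lem:cut} to all products, with $G$ and $H$ large enough for this instance and this initial stock. The extra time and cost do not depend on the prefix. So, for a long enough prefix, repeating the segment gives a periodic schedule of cost at most $\OPT+O(\eps)$. A second $\eps$-stretch provides the idle time.

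The ranges $(T_j,T_{j+1}]$ are disjoint. By \eqref{eq:R2}, the left-hand sides of \eqref{eq:good} for all $j$ add up to at most $1+1+4+4=10$.
\end{proof}

Conditions (V1)--(V3) depend on a constant number of \emph{totals}, each of which is a sum over the products. For each cell, they are the number of leaders, the length of the followers, and the length of all runs. The other totals are the two sums in (V2) and the usage of each lane. A choice is \emph{safe} if the conditions hold even after each product's contribution to each total is rounded up to a multiple of $\tau^2/(nL)$. A safe choice is valid.

\begin{lemma}[Patterns]\label{lem:pattern}
For $S$ and a good threshold as in Lemma~\ref{lem:part}, some template has a safe choice of price at most $\COST(S)+O(\eps)$.
\end{lemma}

\begin{proof}
Take the carrier, lanes and options of Lemma~\ref{lem:express}, and discard the dummy slots. Attach each run to the cell in which it starts. The last run or slot to start in a cell is its leader. Slots have length at least $\tau$, so they are all leaders.

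For each $i\in A$, merge its runs within each cell; the merged run is a leader if one of them was. Round the cumulative lots down to multiples of $\tau$, and drop runs whose lot becomes zero. Let $t(v)$ and $\tilde t(v)$ be the times at which the $v$-th unit of demand is served in the carrier and in this pattern. Then
\[t(v)-\tau\le\tilde t(v)\le t(v+\tau)+\tau .\]
Let $y_0$ exceed the initial backlog of the carrier by between $\tau$ and $2\tau$. Then no demand is served before it arrives, and the mean waiting time grows by at most $4\tau$.

To check (V1), let $b$ be a nonempty cell, and let $a\le b$. In the carrier, the items of cells $a,\dots,b-1$ have total length at most $(b-a+1)\tau$. The followers of cell $b$ have total length at most $\tau$. Rounding the lots adds at most $\sum_i\rho_i\tau\le\tau$ to each of these lengths, and rounding the contributions adds at most $\tau$ more. So every item of cell $b$ starts within $6\tau$ of the start of the cell. In the same way, the round ends at most $2\tau$ later than in the carrier, where it ended by $L-1$.

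Conditions (V2) and (V3) hold with enough slack for the rounding.
\end{proof}

The templates used in this proof consist of bulk and express lanes, with at most one slot per cell. We call such templates \emph{standard}. Their number depends only on $\eps$, $\eta$ and $T$.

\begin{algo}[The PTAS]\mbox{}
\begin{enumerate}
\item Try each power of $2$ between a lower and an upper bound on $\OPT$ as a guess. Choose the units of time and money so that $\sum_iw_i=1$ and the guess equals $1/2$.
\item For each $T_j$ with $j<10/\zeta$ and each standard template, list the options of price at most $2$. Find a safe choice of least price $\Pi$ by dynamic programming over the products, with the rounded totals as the state.
\item Among the choices with $\Pi\le2$, take the one for which the bound $\Pi+O(\eps)$ of Proposition~\ref{pro:build} is smallest in the original units. Output its schedule, reversed in time.
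\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:eoq} and $s_if_i\le1$, every periodic schedule costs at least $\max(\eta w_is_i/2,\sqrt{2\eta w_ic_i})$ for each $i$. This is positive for some $i$. Periodic schedules approach $\OPT$, by the proof of Lemma~\ref{lem:part}, so this is a lower bound on $\OPT$. Running all products in a common cycle gives an upper bound. Hence there are polynomially many guesses.

An option of price at most $2$ has $\tau\le x\le4\lceil1/\delta\rceil/w_i$. So a product has polynomially many options, even when it is split. Each total is bounded by a constant in a safe choice. So the dynamic program has polynomially many states.

For one guess, $1/4<\OPT\le1/2$. For that guess, Lemmas~\ref{lem:part} and~\ref{lem:pattern} give $\Pi\le\OPT+O(\eps)$. By Proposition~\ref{pro:build}, the output costs at most $(1+O(\eps))\OPT$.
\end{proof}

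\begin{corollary}[Any utilization]\label{cor:speed}
Fix $\eps>0$. For every instance of utilization less than $1$, one can compute in polynomial time a schedule for a machine that produces $1+\eps$ times faster, with cost at most $(1+\eps)\bigl(1+\eps/(1-\max_i\rho_i)\bigr)\OPT$.
\end{corollary}

\begin{proof}
The faster machine has utilization below $1/(1+\eps)$, so Theorem~\ref{thm:main} applies to it. It can follow any periodic schedule of the original machine by starting each run later and ending it at the same time. This adds at most $\eps\av{x^2}_i/2$ to $a_i$. By \eqref{eq:eoq}, that is at most $\eps a_i/(1-\rho_i)$.
\end{proof}

\section{Technical lemmas}\label{sec:tech}

In this section $F$ is a set of products of total weight at most $2$. To \emph{$\alpha$-stretch} a carrier, multiply all times and lots by $1+\alpha$. Each setup and slot keeps its original length and is followed by idle time.

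\begin{lemma}[Stretching]\label{lem:stretch}
Stretching multiplies the cost per unit time by at most $1+\alpha$. In the stretched carrier,
\[
\idle(s,t)\ge\frac\alpha{1+\alpha}\bigl(\eta(t-s)-Z(s)-b\bigr).
\]
Here $b$ may be taken to be either $\min_{i\in F}y_i(t)$, or the greatest length of a setup or slot that meets $[s,t]$.
\end{lemma}

\begin{proof}
Backlogs are multiplied by $1+\alpha$, and setups become rarer. Production in $[s,t]$ takes time at most $(1-\eta)(t-s)+Z(s)$. The remaining time consists of idle time and of setups and slots, each followed by $\alpha$ times its length of idle time. Only the last of these can have its idle time cut off at $t$. In that case nothing has been produced since it began, so its part inside $[s,t]$ is no longer than any $y_i(t)$.
\end{proof}

A \emph{fluid schedule} needs no setups and may work on several products at once, at total speed at most $1-\theta$.

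\begin{lemma}[Round robin]\label{lem:rr}
Let $F$ satisfy (V2). Consider a fluid schedule on $[0,mG]$ with backlogs $\tilde y_i\ge0$, extended by $\tilde y_i(0)$ to negative times. There is a schedule on $[G,(m+1)G]$ with setup cost at most $1$ per unit time, such that
\[
y_i((j+1)G)=\tilde y_i(jG)+G\quad(0\le j\le m),\qquad 0\le y_i(t)\le\tilde y_i(t-2G)+2G .
\]
\end{lemma}

\begin{proof}
During $[(j+1)G,(j+2)G]$, do the work that the fluid schedule does during $[jG,(j+1)G]$, with at most one run per product. The work takes time at most $(1-\theta)G$, and the setups at most $\theta G$. Cumulative production trails the fluid schedule by between $0$ and $2G$ time units.
\end{proof}

A \emph{segment} is a finite carrier that starts and ends with all backlogs equal to $G$, and whose last unit of time is a dummy slot. Segments can be concatenated freely.

\begin{lemma}[Cutting]\label{lem:cut}
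Let $F$ satisfy (V2), and let $H\ge G\ge2/\eta$. There are $H_1,H_2$, depending only on $G,H,\alpha,\eta$, with the following property. Take an $\alpha$-stretched carrier on $[t_0,t_1]$, with $t_1-t_0\ge H_1$. Suppose that $Z(t_0)$, $Z(t_1)$, $\sum_Fw_iy_i(t_1)$ and the lengths of the slots meeting $[t_0,t_1]$ are at most $H$. Then some segment of duration $t_1-t_0+H_1$ has all the slots contained in $[t_0,t_1]$, and its total cost exceeds that of $[t_0,t_1]$ by at most $H_2$.
\end{lemma}

\begin{proof}
Let $H_1$ be a multiple of $G$ that is at least $G+\bigl((1+\alpha)G/\alpha+2H\bigr)/\eta$. Omit the demand that arrived before $t_0$, together with the production that serves it. Stop production at $t_1$; the last setup ends by $t_1+G$. Push the runs and slots to the right, as little as possible, so that none starts before $t_0+G$. The segment begins at $t_0+G$, where every backlog is $G$.

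The delays are at most $G$. By Lemma~\ref{lem:stretch}, idle time absorbs them by $t_0+H_1$. So they affect at most $H_1$ units of each product and cost at most $2GH_1$.

From $t_1$ on, follow a fluid schedule that keeps up with new demand and uses its remaining speed, at least $\eta/2$, to clear the backlogs. They do not increase, and they vanish within time $2H/\eta\le H_1-G$. Lemma~\ref{lem:rr} turns this into a schedule on $[t_1+G,t_1+G+H_1]$ that ends with all backlogs equal to $G$. The cost after $t_1$ is $O(HH_1)$. The last pass leaves at least $(\eta-\theta)G\ge1$ free time, which holds the dummy slot.
\end{proof}

The next lemma identifies the price of a long run. Its upper bound uses the classical $c\mu$ priority rule.

\begin{lemma}[Blocking]\label{lem:block}
\begin{itemize}
\item[(a)] Let $F$ satisfy (V2), let $R'=G\lceil R/G\rceil$, and let $E\ge2R'/\eta$ be a multiple of $G$. There is a schedule of $F$ of duration $E$ that leaves the first $R$ time units free and starts and ends with all backlogs equal to $G$. Its total cost is at most $\kappa(F)R'^2/(1-\eps)+O(GE)$.
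\item[(b)] In a periodic carrier for $F$, consider a family of slots that take a fraction $p<\eta$ of the time, and whose squared lengths add up to $Q$ per unit time. There is a periodic set $\D$ of density $p/\eta$ that contains these slots, with at least one in each component. The holding cost incurred in $\D$, per unit of total time, is at least $\kappa(F)Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_h=\sum_{i\in F_h}\rho_iy_i$, so that $\sum_Fw_iy_i=\int_0^\infty Z_h\,dh$. Write $\sigma=\sigma_h$.

(a) Take the fluid schedule that starts with no backlog, rests for time $R'$, and then gives priority to larger $w_i/\rho_i$. Here $Z_h$ rises to $\sigma R'$ and then falls at rate $1-\theta-\sigma\ge(1-\eps)(1-\sigma)$. It vanishes by time $2R'/\eta$, and its integral is at most $\sigma R'^2/(2(1-\eps)(1-\sigma))$. Integrate over $h$ and apply Lemma~\ref{lem:rr}.

(b) Let $\chi$ be the indicator function of the slots, and put
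\[
q_\sigma(t)=\max_{s\le t}\int_s^t\bigl(\chi-(1-\sigma)\bigr).
\]
Then $Z_h\ge q_\sigma$. The function $q_\sigma$ has slope $\sigma$ in the slots. Elsewhere it has slope $-(1-\sigma)$ as long as it is positive. Let $\D=\{q_{1-\eta}>0\}$. Up to endpoints, this set contains the slots, and each of its components begins with one. It has density $p/\eta$, and every $q_\sigma$ vanishes outside it.

The derivative of $q_\sigma^2/2$ has average zero. So the average of $q_\sigma$ equals that of $q_\sigma\chi/(1-\sigma)$. The integral of $q_\sigma$ over a slot of length $R$ is at least $\sigma R^2/2$. Hence $q_\sigma$ has average at least $\sigma Q/(2(1-\sigma))$. Integrate over $h$.
\end{proof}

A \emph{clock} for a carrier of period $P$ is a nondecreasing function $\Phi$ such that $\Phi(t+P)=\Phi(t)+P$ and $\Phi(t)-\Phi(s)\le K\idle(s,t)$ for all $s\le t$. The next proof is the usual Pollaczek--Khinchine argument, applied to periodic arrivals.

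\begin{lemma}[Insertion]\label{lem:insert}
Let each $\nu_kP$ be an integer, and let $K\sum_k\nu_k\lambda_k\le1/2$. For each $k$, insert a slot of length $\lambda_k$ whenever $\Phi$ passes a point of $\phi_k+\mathbb Z/\nu_k$. The phases $\phi_k$ are independent and uniform. Push later items to the right as little as possible. Then every run and slot, old or new, has expected delay at most $K\sum_k\nu_k\lambda_k^2$.
\end{lemma}

\begin{proof}
Since $\Phi$ grows only during idle time, no run or slot is interrupted. Consider a first-come-first-served queue of unit speed, in which jobs of size $K\lambda_k$ arrive at the times $\phi_k+\mathbb Z/\nu_k$. Let $W$ be its workload. The delay at time $t$ of the carrier is the maximum, over $s\le t$, of the length inserted in $[s,t]$ minus $\idle(s,t)$. This is at most $W(\Phi(t))/K$.

The expectation $\omega$ of $W$ is the same at all times. Just before an arrival of stream $k$, the earlier arrivals of that stream are as far in the past as they can be, and the other streams are independent of it. So that job has expected wait at most $\omega$. A job of size $b$ that waits for time $v$ contributes $bv+b^2/2$ to the integral of $W$. Hence
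\[
\omega\le\sum_k\nu_k\bigl(K\lambda_k\omega+K^2\lambda_k^2/2\bigr),
\]
which gives $\omega\le K^2\sum_k\nu_k\lambda_k^2$.
\end{proof}

\begin{lemma}[Packing]\label{lem:pack}
Consider items with loads $l_i\le1$ and periods $m_i\in\{b2^e:J\le b<2J,\ e\ge0\}$. In polynomial time one can assign each item a residue class modulo $m_i$, so that every integer receives total load at most $J+\sum_il_i/m_i$.
\end{lemma}

\begin{proof}
Treat each of the $J$ values of $b$ separately. Take its items in order of increasing period, and give each a residue class of least current load. The earlier periods divide the current one. So the load is constant on each class, and its minimum is at most the sum of $l_i/m_i$ over the earlier items. The maximum load for this $b$ is therefore at most $1$ plus the sum over its items. The loads can be stored in $b$ binary tries of polynomial size.
\end{proof}

\end{document}
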